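\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mX}{\mathfrak{X}}
\newcommand{\mC}{\mathfrak{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\boldsymbol{\mathcal{E}}}
\newcommand{\cU}{\boldsymbol{\mathcal{U}}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Ker}{Kernel}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Reciprocity and equipartition of electromagnetic waves\\
in random waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
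\maketitle

\begin{abstract}
We give a short proof of the theorem of Alonso and Borcea on the
transport of electromagnetic energy in a rectangular waveguide with
random permittivity. The theorem describes the spectrum and the kernel
of the operator that drives the mean power matrices of the modes. We
observe that the mode coupling is skew-Hermitian up to a total
derivative in range. Consequently, any two polarization states exchange
energy at the same rate in both directions, and the quadratic form of
the operator is minus a sum of squares. Every part of the theorem is
read off from this form. The argument also shows that the limit state is
exactly a multiple of the identity, and it applies under a weaker
coupling hypothesis, which we verify for media with Gaussian covariance.
\end{abstract}

\noindent\textbf{Key words.} Random waveguides, Maxwell's equations,
reciprocity, equipartition.

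\smallskip
\noindent\textbf{AMS subject classifications.} 35Q61, 35R60.

\section{Introduction}
\label{sect:intro}
This paper is about the long range distribution of energy among the
modes of an electromagnetic waveguide with weak random inhomogeneities.
For sound waves the subject is well developed, see \cite{KP,ABG} and
\cite[Chapter 20]{FGPS}. There the mean mode powers are scalars, and
they evolve by a symmetric matrix of exchange rates. Electromagnetic
waves are polarized, so the powers become Hermitian matrices. Their
evolution equation $\partial_Z P=\Upsilon(P)$ was derived by Alonso and
Borcea \cite{AB} for rectangular waveguides with perfectly conducting
walls. We refer to \cite{BG} for polarization effects in open random
media.

Three questions arise. Can solutions grow? Is there a stationary state,
and is it unique? How fast is it approached? The answers are given by
the main theorem of \cite{AB}, Theorem 7.3, and its Corollary 7.4. The
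proof there shows, with Bochner's theorem and Duhamel's formula, that
the flow preserves the cone of positive matrices. It deduces that all
trajectories are bounded, and obtains a positive stationary state from
their Jordan expansion. For uniqueness, it conjugates the adjoint of
$\Upsilon$ by block unitary matrices, extracts a submatrix from each
matrix representation, and applies the theorems of Gershgorin and
Perron--Frobenius.

We replace all these steps by the identity
\begin{equation}
\label{eq:intro}
\tr\big[U\,\Upsilon(U)\big]=-\frac12\sum_{a,b}\Gamma_{ab}\,(u_a-u_b)^2,
\qquad \Gamma_{ab}\ge0\ \text{ for } a\ne b,
\end{equation}
where $u_a$ are the eigenvalues of $U$ and $\Gamma_{ab}$ are the
exchange rates between its eigenvectors. It comes from the reciprocity
relation $\Gamma_{ab}=\Gamma_{ba}$, which is not apparent in the
coupling coefficients of \cite{AB} and is not used there. The only
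linear algebra needed for the theorem is the diagonalization of a
Hermitian matrix. We obtain in addition that the stationary state is a
multiple of the identity, a fact that \cite{AB} observes numerically and
approximately.

The ingredients other than reciprocity have a history. Testing a
generator on the projections of an orthonormal basis, to get a matrix of
classical rates, is an idea of Kossakowski \cite{Kos}. The submatrices
in \cite{AB} are of this kind. Formula \eqref{eq:intro} is the Dirichlet
form of a symmetric Markov chain, and a version with commutators is used
by Lidar, Shabani and Alicki \cite{LSA} for quantum dynamical
semigroups. General uniqueness criteria for such semigroups are in
\cite{Spohn,Frigerio}, and a short elementary one is due to Yoshida
\cite{Yoshida}. To apply it one would have to put $\Upsilon$ in Lindblad
form and check that the resulting operators generate the full matrix
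algebra, and one would still need the other assertions of the theorem.
We use none of these results.

We take from \cite{AB} the moment equations, which define the problem,
and we do not revisit the diffusion limit that leads to them. All the
properties of these equations that we use, including the conservation of
energy, are proved here. Section \ref{sect:setup} states the equations
and section \ref{sect:recip} establishes reciprocity. The theorem is
proved in section \ref{sect:scat}, where we also recover the loss of
coherence of the modes and explain two points in the reading of the
original statements. Section \ref{sect:summary} is a summary. Appendix
\ref{ap:Q} verifies the conservation of energy. Appendix \ref{ap:conn},
which is not needed for the theorem, checks its hypothesis for a class
of media.

\section{Setup}
\label{sect:setup}
The waveguide has cross-section $\Omega=(0,L_1)\times(0,L_2)$, with
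coordinates $\bx=(x_1,x_2)$, and range coordinate $z$. Its permittivity
is $\varepsilon_o[1+\epsilon\nu(\bx,z)]$ with $\epsilon\ll1$, and $k$ is
the wavenumber in the unperturbed medium. The real random function $\nu$
has mean zero, is bounded together with its first two derivatives, and
is stationary and mixing in $z$. In particular, the covariances of $\nu$
and $\partial_z\nu$ are integrable in $z$. We let
\[
\widehat\cR(\bx,\bx',\sigma)=\int_{-\infty}^\infty dz\,
\EE\{\nu(\bx,z)\nu(\bx',0)\}\,e^{i\sigma z}.
\]

\subsection{The modes and their coupling}
For a pair $j=(j_1,j_2)\ne(0,0)$ of nonnegative integers, set
\[
\kappa_1=\frac{\pi j_1}{L_1},\qquad \kappa_2=\frac{\pi j_2}{L_2},\qquad
\lambda_j=\kappa_1^2+\kappa_2^2,\qquad \beta_j=|k^2-\lambda_j|^{1/2}.
\]
As in \cite{AB}, the $\lambda_j$ are distinct and different from $k^2$.
We number them in increasing order, so that $\lambda_j<k^2$ exactly for
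the propagating modes $j=1,\dots,N$. The transverse electric and
transverse magnetic profiles are
\begin{equation}
\label{eq:modes}
\bphi_{(j,1)}=\alpha_j\nabla^\perp[\cos(\kappa_1x_1)\cos(\kappa_2x_2)],
\qquad
\bphi_{(j,2)}=\alpha_j\nabla[\sin(\kappa_1x_1)\sin(\kappa_2x_2)],
\end{equation}
where $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$ and $\alpha_j>0$
normalizes them in $L^2(\Omega)$. The second profile is absent if
$j_1j_2=0$. The multiplicity $\mM_j$ is one in that case and two
otherwise. We write $a=(j,s)$ and $b=(l,q)$ for mode indexes, with
$s\le\mM_j$ and $q\le\mM_l$, and introduce the weights
$w_{(j,1)}=\sqrt{k/\beta_j}$ and $w_{(j,2)}=\sqrt{\beta_j/k}$.

The medium enters through the real symmetric arrays
\[
\Psi_{ab}(z)=\int_\Omega d\bx\,\nu\,\bphi_a\cdot\bphi_b,\qquad
\Theta_{ab}(z)=\int_\Omega d\bx\,\nu\,(\nabla\cdot\bphi_a)(\nabla\cdot\bphi_b).
\]
The coupling coefficients of the forward going modes, called $M_{AA}$ in
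\cite[Appendix A]{AB}, are
\begin{equation}
\label{eq:M}
M_{ab}=\frac{w_b}{2w_a}\,\partial_z\Psi_{ab}
+\frac{i\,[(k^2-\lambda_l\delta_{q2})\Psi_{ab}+\Theta_{ab}]}{2k\,w_aw_b}
+\frac{i\lambda_j\delta_{s1}}{2k}\,w_aw_b\,\Psi_{ab}.
\end{equation}
We group them in blocks $M_{jl}(z)$ of size $\mM_j\times\mM_l$.

\subsection{The mean amplitudes and powers}
Let $\mM=\mM_1+\dots+\mM_N$, and let $\mX$ be the real vector space of
$\mM\times\mM$ Hermitian block diagonal matrices
$U=\diag(U_1,\dots,U_N)$. It has the inner product $(U,V)=\tr(UV)$ and
the associated norm $\|\cdot\|$. We denote by $I$ the identity, by
$\mC\subset\mX$ the cone of positive semidefinite matrices, and by a
star the conjugate transpose. We assume $\mM\ge2$, since a single mode
has nothing to exchange energy with.

Consider the vector $A_j(Z)\in\CC^{\mM_j}$ of forward going amplitudes
at range $z=Z/\epsilon^2$, in the limit $\epsilon\to0$. The forward
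scattering approximation is made, meaning that terms containing
$\widehat\cR$ at $\sigma=\pm(\beta_j+\beta_l)$, for $j,l\le N$, are
discarded. The mean $\langle A_j\rangle=\EE\{A_j\}$ and the matrix
$P\in\mX$ with blocks $P_j=\EE\{A_jA_j^\star\}$ obey
\cite[Sections 7.1--7.2]{AB}
\begin{equation}
\label{eq:moments}
\partial_Z\langle A_j\rangle=Q_j\langle A_j\rangle,\qquad
\partial_ZP=\Upsilon(P),
\end{equation}
with initial values $A_{j,o}$ and $P_o$. The transport operator
$\Upsilon:\mX\to\mX$ is
\begin{align}
\Upsilon(U)_j&=Q_jU_j+U_jQ_j^\star+\sum_{l=1}^N\Upsilon^+_{jl}(U_l),
\label{eq:Ups}\\
\Upsilon^+_{jl}(U_l)&=\int_{-\infty}^\infty dz\,
\EE\{M_{jl}(z)\,U_l\,M_{jl}^\star(0)\}\,e^{i(\beta_l-\beta_j)z},
\label{eq:UpsPlus}
\end{align}
and the constant matrices $Q_j$ are written in appendix \ref{ap:Q}.

\subsection{Conservation of energy}
Define
\[
C_j=\sum_{l=1}^N\int_{-\infty}^\infty dz\,
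\EE\{M_{lj}^\star(z)M_{lj}(0)\}\,e^{i(\beta_l-\beta_j)z}.
\]
Stationarity and the change of variable $z\to-z$ give
\begin{equation}
\label{eq:C}
\tr(C_jU_j)=\sum_{l=1}^N\tr\Upsilon^+_{lj}(U_j),
\end{equation}
and therefore $\tr\Upsilon(U)=\sum_j\tr[(Q_j+Q_j^\star+C_j)U_j]$. This
quantity vanishes, because the waveguide has no losses.

\begin{proposition}
\label{prop:EC}
We have $\tr\Upsilon(U)=0$ for all $U\in\mX$. Equivalently,
$Q_j+Q_j^\star=-C_j$ for $j=1,\dots,N$.
\end{proposition}

In \cite{AB} this is inferred from the conservation of the Poynting
flux. We check it by direct calculation in appendix \ref{ap:Q}. Nothing
else about $Q_j$ is used, so the results of section \ref{sect:scat} hold
for any matrices $Q_j$ with which \eqref{eq:moments} conserves the total
power $\tr P$.

\section{Reciprocity of the mode coupling}
\label{sect:recip}
The coefficients \eqref{eq:M} have no symmetry in $a$ and $b$. We show
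that only their part $iH_{ab}$ transfers energy, where
\begin{equation}
\label{eq:H}
H_{ab}=\frac12\Big(k\,w_aw_b\,\Psi_{ab}+\frac{\Theta_{ab}}{k\,w_aw_b}\Big)
\end{equation}
is real and symmetric.

\begin{lemma}
\label{lem:recip}
For all $j,l\le N$ and all vectors $u\in\CC^{\mM_j}$, $v\in\CC^{\mM_l}$,
\begin{equation}
\label{eq:recip}
u^\star\Upsilon^+_{jl}(vv^\star)u
=\lim_{T\to\infty}\frac1T\,\EE\Big|\int_0^Tdz\,
u^\star H_{jl}(z)v\;e^{i(\beta_l-\beta_j)z}\Big|^2
=v^\star\Upsilon^+_{lj}(uu^\star)v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=\beta_l-\beta_j$. The definition of the weights gives
\[
k^2-\lambda_l\delta_{q2}=k\beta_lw_b^2,\qquad
\lambda_j\delta_{s1}w_a^2/k=kw_a^2-\beta_j,
\]
and substituting in \eqref{eq:M} we get
\begin{equation}
\label{eq:split}
M_{ab}(z)e^{i\sigma z}=iH_{ab}(z)e^{i\sigma z}
+\partial_z\Big[\frac{w_b}{2w_a}\Psi_{ab}(z)e^{i\sigma z}\Big].
\end{equation}
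The scalar process $m(z)=u^\star M_{jl}(z)v$ is stationary, so
\begin{equation}
\label{eq:fejer}
\frac1T\,\EE\Big|\int_0^Tdz\,m(z)e^{i\sigma z}\Big|^2
=\int_{-T}^Tdz\,\Big(1-\frac{|z|}{T}\Big)
\EE\{m(z)\overline{m(0)}\}\,e^{i\sigma z}.
\end{equation}
This tends to $u^\star\Upsilon^+_{jl}(vv^\star)u$ by dominated
convergence. The derivative in \eqref{eq:split} has a bounded integral
over $(0,T)$, which disappears after division by $\sqrt T$. The first
equality in \eqref{eq:recip} follows. Exchanging $(j,u)$ with $(l,v)$
conjugates the integrand in \eqref{eq:recip}, and this gives the second.
\end{proof}

\section{Cumulative scattering effects}
\label{sect:scat}
We derive the identity \eqref{eq:intro} in section \ref{sect:diss}. The
mean amplitudes are treated in section \ref{sect:LC} and the mean powers
in section \ref{sect:EQ}.

\subsection{The dissipation identity}
\label{sect:diss}
Call an orthonormal basis $\{e_a\}$ of $\CC^{\mM}$ \emph{adapted} if
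each $e_{(j,s)}$ lies in the $j$-th block $\CC^{\mM_j}$. Every $U\in\mX$
has an adapted basis of eigenvectors. To an adapted basis we associate
the real numbers
\[
\Gamma_{ab}=e_a^\star\,\Upsilon(e_be_b^\star)\,e_a .
\]
When $a\neq b$, the terms with $Q_j$ in \eqref{eq:Ups} do not contribute
because $e_a^\star e_b=0$. Thus, by Lemma \ref{lem:recip},
\begin{equation}
\label{eq:rates}
\Gamma_{ab}=e_a^\star\,\Upsilon^+_{jl}(e_be_b^\star)\,e_a=\Gamma_{ba}\ge0,
\qquad a\ne b.
\end{equation}

\begin{lemma}
\label{lem:diss}
We have $\Upsilon(I)=0$. Moreover, if $U=\sum_au_ae_ae_a^\star\in\mX$ in
an adapted basis, then
\begin{equation}
\label{eq:diss}
\big(U,\Upsilon(U)\big)=-\frac12\sum_{a\ne b}\Gamma_{ab}(u_a-u_b)^2\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Conservation of energy gives
$\sum_a\Gamma_{ab}=\tr\Upsilon(e_be_b^\star)=0$. Since $\Gamma$ is
symmetric, its rows sum to zero as well. Hence
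\[
\big(U,\Upsilon(U)\big)=\sum_{a,b}\Gamma_{ab}u_au_b
=-\frac12\sum_{a,b}\Gamma_{ab}(u_a-u_b)^2,\qquad
\big(U,\Upsilon(I)\big)=\sum_{a,b}\Gamma_{ab}u_a=0 .
\]
The last equation holds for every $U\in\mX$, so $\Upsilon(I)=0$.
\end{proof}

We say that the coupling is \emph{connected} if, in every adapted basis,
the graph with vertices $a$ and edges $\{a,b\}$ for $\Gamma_{ab}>0$ is
connected. Then \eqref{eq:diss} vanishes only when all $u_a$ are equal,
that is,
\begin{equation}
\label{eq:strict}
\big(U,\Upsilon(U)\big)<0\qquad\text{for all }U\in\mX\setminus\mathbb{R}I .
\end{equation}

\subsection{The loss of coherence}
\label{sect:LC}
For completeness we include \cite[Theorem 7.2]{AB}, with the same
argument as there.

\begin{theorem}
\label{thm:LC}
The smallest and largest eigenvalues $\mu_j^-\le\mu_j^+$ of $C_j$ are
nonnegative, and
\[
e^{-\mu_j^+Z}\,|A_{j,o}|^2\le|\langle A_j\rangle(Z)|^2
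\le e^{-\mu_j^-Z}\,|A_{j,o}|^2,\qquad Z\ge0.
\]
If the coupling is connected, then $\mu_j^->0$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:EC} gives
$\partial_Z|\langle A_j\rangle|^2=-\langle A_j\rangle^\star C_j\langle
A_j\rangle$, and the bounds follow by integration. Any unit vector of
$\CC^{\mM_j}$ is an element $e_a$ of some adapted basis, and
$e_a^\star C_je_a\ge\sum_{b\ne a}\Gamma_{ba}$ by \eqref{eq:C},
\eqref{eq:recip} and \eqref{eq:rates}. This sum is nonnegative, and it
is positive for connected coupling.
\end{proof}

Some hypothesis is required for $\mu_j^->0$, as the case $\nu=0$ shows.

\subsection{The equipartition regime}
\label{sect:EQ}
The next theorem contains \cite[Theorem 7.3]{AB}.

\begin{theorem}
\label{thm:main}
The following hold for the transport operator $\Upsilon:\mX\to\mX$.
\begin{enumerate}
\item[(i)] Its eigenvalues belong to $(-\infty,0]$. More generally, all
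eigenvalues of its complexification have nonpositive real part.
\item[(ii)] Its kernel contains $I$, so it is nontrivial and meets the
interior of $\mC$. The eigenvalue zero has a full basis of eigenvectors,
that is, $\Ker(\Upsilon^2)=\Ker(\Upsilon)$.
\item[(iii)] Its kernel is the line $\mathbb{R}I$ if, for all
$j,l\le N$,
\begin{equation}
\label{eq:pos}
\Upsilon^+_{jl}(U_l)\ \text{ is positive definite whenever }\ U_l\ge0,\ U_l\ne0 .
\end{equation}
In fact, it is enough that the coupling be connected.
\end{enumerate}
\end{theorem}

The long range behavior of the mean powers is described by the following
form of \cite[Corollary 7.4]{AB}.

\begin{corollary}
\label{cor:main}
Assume \eqref{eq:pos}, or just that the coupling is connected, and let
$U_o=\mM^{-1}(\tr P_o)\,I$. There is $g>0$, independent of $P_o$, such
that
\begin{equation}
\label{eq:decay}
\|P(Z)-U_o\|\le e^{-gZ}\,\|P_o-U_o\|,\qquad Z\ge0 .
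\end{equation}
Let $\lambda_\Upsilon$ be the largest real part of a nonzero eigenvalue
of the complexification of $\Upsilon$, and $\mathfrak m_\Upsilon$ the
largest algebraic multiplicity of an eigenvalue with this real part.
Then $\lambda_\Upsilon\le-g$ and, with a constant $C$ independent of $Z$,
\begin{equation}
\label{eq:sharp}
\|P(Z)-U_o\|\le C\,(1+Z)^{\mathfrak m_\Upsilon}e^{\lambda_\Upsilon Z}.
\end{equation}
\end{corollary}

\noindent\textbf{Discussion.} Past the equipartition distance
$1/|\lambda_\Upsilon|$ all modes carry the same mean power and the waves
are fully depolarized, because $U_o$ is a multiple of the identity.

Two points in the statements deserve comment. First, the eigenvalues in
the first sentence of (i) are those with an eigenvector in the real
space $\mX$, exactly as in the proof in \cite{AB}. The complexification
can have nonreal eigenvalues, as we show in appendix \ref{ap:Q}. This is
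why $\lambda_\Upsilon$ is defined by real parts. When the spectrum is
real, it is the nonzero eigenvalue closest to zero, as in \cite{AB}.
Second, the normalization of $U_o$ in \cite[Corollary 7.4]{AB} must be
understood in the trace norm, since the trace is the conserved quantity.

Condition \eqref{eq:pos} is the hypothesis of \cite{AB}, and there is a
reason to weaken it. The profiles \eqref{eq:modes} for $j=(1,0)$ and
$l=(0,1)$ are divergence free and pointwise orthogonal, so $M_{jl}=0$ in
every medium. Thus \eqref{eq:pos} fails as soon as both these modes
propagate. On the other hand, appendix \ref{ap:conn} shows that the
coupling is connected for the waveguides simulated in \cite{AB}.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}

\emph{Item (i).} If $\Upsilon(U)=\lambda U$ with $0\ne U\in\mX$, then
$\lambda\|U\|^2=(U,\Upsilon(U))\le0$ by \eqref{eq:diss}. Likewise, if
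$U+iV$ is an eigenvector of the complexification, with $U,V\in\mX$, then
\begin{equation}
\label{eq:complex}
(\operatorname{Re}\lambda)\big(\|U\|^2+\|V\|^2\big)
=\big(U,\Upsilon(U)\big)+\big(V,\Upsilon(V)\big)\le0 .
\end{equation}

\emph{Item (ii).} We know that $\Upsilon(I)=0$. Suppose that
$\Upsilon(V)=U$ and $\Upsilon(U)=0$. Applying \eqref{eq:diss} to $V+tU$
we get $(V,U)+t\|U\|^2\le0$ for all real $t$, and so $U=0$.

\emph{Item (iii).} Under \eqref{eq:pos} all the rates \eqref{eq:rates}
are positive, so the coupling is connected. For connected coupling,
\eqref{eq:strict} shows that $\Upsilon(U)\ne0$ unless
$U\in\mathbb{R}I$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:main}.}
The subspace $\mX_0\subset\mX$ of matrices with zero trace is invariant
under $\Upsilon$. Let $g$ be the minimum of $-(U,\Upsilon(U))$ on its
unit sphere, which is positive by \eqref{eq:strict}. The difference
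$Y=P-U_o$ lies in $\mX_0$ and solves $\partial_ZY=\Upsilon(Y)$, so
$\partial_Z\|Y\|^2\le-2g\|Y\|^2$. This is \eqref{eq:decay}. By
\eqref{eq:complex}, the complex eigenvalues of $\Upsilon$ on $\mX_0$
have real part at most $-g$. They are all the nonzero eigenvalues,
because $\mX=\mathbb{R}I\oplus\mX_0$. Finally, \eqref{eq:sharp} is the
usual Jordan form bound for the exponential of $\Upsilon$ on $\mX_0$.
\qed

\section{Summary}
\label{sect:summary}
The coupling of the forward going modes in a random electromagnetic
waveguide is the sum of a skew-Hermitian term and a range derivative
that transfers no energy. The exchange rates are therefore symmetric,
whatever polarization basis is chosen for each wavenumber. In the
eigenbasis of the power matrix, the quadratic form of the transport
operator is then the same sum of squares as for sound waves. This gives
the location of the spectrum, the stationary state, its uniqueness and
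the exponential approach to equipartition.

\appendix
\section{The matrices $Q_j$ and the conservation of energy}
\label{ap:Q}

\subsection{Expression of $Q_j$}
Write the transverse electric and magnetic fields as
$\cE/\varepsilon_o$ and $c_o\,\cU^\perp$, where $c_o$ is the unperturbed
wave speed and $\perp$ is the rotation by $90$ degrees. Away from the
source, Maxwell's equations read
\[
-i\partial_z\cU=k(1+\epsilon\nu)\cE+\frac1k\nabla^\perp(\nabla^\perp\cdot\cE),
\qquad
-i\partial_z\cE=k\,\cU+\frac1k\nabla\Big(\frac{\nabla\cdot\cU}{1+\epsilon\nu}\Big),
\]
and $\nabla\cdot\cU$ and the tangential part of $\cE$ vanish on the
walls. Let $y_b(z)\in\CC^2$ consist of the coefficients of $\cE$ and
$\cU$ along $\bphi_b$. Integration by parts gives
\[
\mathcal L_by_b=\sum_c(\epsilon V_{bc}+\epsilon^2W_{bc})\,y_c+O(\epsilon^3),
\qquad
\mathcal L_b=-iJ\partial_z-\diag(r_b,p_b),\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},
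\]
with $r_b=k-\lambda_l\delta_{q1}/k$, $p_b=k-\lambda_l\delta_{q2}/k$ and
\[
V_{bc}=\diag\Big(k\Psi_{bc},\frac{\Theta_{bc}}k\Big),\qquad
W_{bc}=\diag\Big(0,-\frac1k\int_\Omega d\bx\,
\nu^2(\nabla\cdot\bphi_b)(\nabla\cdot\bphi_c)\Big).
\]
These matrices are real, and unchanged when $b$ and $c$ are exchanged.

For $l\le N$ the solutions of $\mathcal L_by=0$ are spanned by
$\xi_b^\pm e^{\pm i\beta_lz}$, where $\xi_b^\pm=(w_b,\pm1/w_b)^T$. The
outgoing or decaying Green's matrix of $\mathcal L_b$ is given, for
$\pm z>0$, by
\begin{equation}
\label{eq:G}
G_b(z)=\frac i2\,e^{i\beta_l|z|}\,\xi_b^\pm(\xi_b^\pm)^T\quad(l\le N),
\qquad
G_b(z)=\frac{e^{-\beta_l|z|}}2
\begin{pmatrix}p_b/\beta_l&\pm i\\ \pm i&r_b/\beta_l\end{pmatrix}\quad(l>N).
\end{equation}
Indeed, $\mathcal L_bG_b=0$ for $z\ne0$, and $G_b$ jumps by $iJ$ at
$z=0$.

The forward amplitude $A_a=\frac12e^{-i\beta_jz}(\xi_a^+)^TJy_a$ has
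derivative $\frac i2e^{-i\beta_jz}(\xi_a^+)^T\mathcal L_ay_a$. The drift
$Q_j$ of the diffusion limit \cite{PK} is the mean of this derivative at
order $\epsilon^2$. An incident wave $y^{(0)}=\xi_c^+e^{i\beta_jz}$ in
the mode $c=(j,s')$ generates the first order field
$y_b^{(1)}=G_b*(V_{bc}\,y^{(0)})$, so the entry of $Q_j$ in row
$a=(j,s)$ and column $c$ is
\begin{equation}
\label{eq:Q}
Q_{ac}=\frac i2\,(\xi_a^+)^T\,\EE\Big\{W_{ac}(0)+\sum_b
\int_{-\infty}^\infty dz\,V_{ab}(z)G_b(z)V_{bc}(0)\,e^{-i\beta_jz}\Big\}\,\xi_c^+ .
\end{equation}
The sum over the evanescent modes converges absolutely, because
$\sum_b\Psi_{ab}^2$ and $\sum_b\Theta_{ab}^2/\lambda_l$ are bounded by
Bessel's inequality.

In \cite{AB} the amplitudes are defined with the displacement
$(1+\epsilon\nu)\cE$ in place of $\cE$. At order $\epsilon^2$ this adds
to $y$ a product of $\nu$ and $y^{(1)}$, whose mean is a constant times
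$e^{i\beta_jz}$. The mean of $A_a$ is shifted by a constant, so the
drift is the same.

\subsection{Proof of Proposition \ref{prop:EC}}
Exchange $a$ and $c$ in \eqref{eq:Q}, take the complex conjugate and
change $z$ to $-z$. By stationarity and the symmetry of $V$ and $W$, the
result is minus the right side of \eqref{eq:Q} with $G_b(-z)^\star$ in
place of $G_b(z)$. Thus $W$ cancels in $Q_j+Q_j^\star$, and $G_b$ enters
only through $G_b(z)-G_b(-z)^\star$. By \eqref{eq:G}, this difference is
zero for $l>N$, and it equals
$\frac i2\sum_\pm e^{\pm i\beta_lz}\xi_b^\pm(\xi_b^\pm)^T$ for $l\le N$.
With $H^\pm_{ab}=\frac12(\xi_a^+)^TV_{ab}\,\xi_b^\pm$ we obtain
\[
Q_{ac}+\overline{Q_{ca}}=-\sum_{b:\,l\le N}\sum_\pm
\int_{-\infty}^\infty dz\,\EE\{H^\pm_{ab}(z)H^\pm_{cb}(0)\}\,
e^{i(\pm\beta_l-\beta_j)z}.
\]
The terms with the lower sign contain $\widehat\cR$ at
$-(\beta_j+\beta_l)$. They are the ones that the forward scattering
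approximation removes from $Q_j$. In the others $H^+_{ab}$ equals
\eqref{eq:H}. Therefore \eqref{eq:fejer}, Lemma \ref{lem:recip} and
\eqref{eq:C} give, for any $u\in\CC^{\mM_j}$ and the standard basis
$\{e_b\}$,
\[
u^\star(Q_j+Q_j^\star)u=-\sum_{b:\,l\le N}u^\star\Upsilon^+_{jl}(e_be_b^\star)u
=-\sum_{l=1}^N\tr\Upsilon^+_{lj}(uu^\star)=-u^\star C_ju. \tag*{$\Box$}
\]

\subsection{Two remarks}
The remarks below play no role in the proofs.

\emph{Backward going modes.} When one works with the displacement, the
coupling of forward and backward modes contains a total derivative like
that in \eqref{eq:split}. It leaves in $Q_j$ a boundary term from $z=0$,
which is not controlled by $\widehat\cR$ at $\beta_j+\beta_l$ and need
not be skew-Hermitian. Formula \eqref{eq:Q} accounts for this term,
whereas the expression printed in \cite[Section 7.1]{AB} has no backward
contribution. The proof in \cite{AB} rests on the conservation of
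energy, as does ours, so the theorem there is a statement about the
conservative operator. Theorem \ref{thm:main} covers every such
operator.

\emph{Nonreal eigenvalues.} Let $\nu$ depend on $z$ alone, with
covariance $\cR(z)$, and let $\mM_j=2$. Then the modes decouple, $Q_j$
is diagonal, and $H_{jj}$ is $k^2\nu/(2\beta_j)$ times the identity. It
follows from Lemma \ref{lem:recip} and Proposition \ref{prop:EC} that
the off-diagonal entry of $P_j$ satisfies
$\partial_ZP_j^{12}=i\vartheta P_j^{12}$, where by \eqref{eq:Q}
\[
\vartheta=\operatorname{Im}(Q_j^{11}-Q_j^{22})
=\lambda_j\Big[\frac{\cR(0)}{2\beta_j}
-\int_0^\infty dz\,\cR(z)\sin(2\beta_jz)\Big].
\]
For $\cR(z)=e^{-z^2/(2\ell^2)}$ and $\ell\to\infty$, integration by
parts gives $\vartheta\sim-\lambda_j/(8\beta_j^3\ell^2)$. So the
complexification of $\Upsilon$ has the nonreal eigenvalues
$\pm i\vartheta$, and item (i) of Theorem \ref{thm:main} cannot be
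strengthened to say that its spectrum is real.

\section{Media with connected coupling}
\label{ap:conn}
\begin{proposition}
\label{prop:conn}
Suppose that the modes with $j=(1,1)$ propagate, and that
\begin{equation}
\label{eq:spd}
\int_\Omega d\bx\int_\Omega d\bx'\,
\widehat\cR(\bx,\bx',\beta_l-\beta_j)\,f(\bx)\overline{f(\bx')}>0
\end{equation}
for all $j,l\le N$ and all continuous $f\not\equiv0$ on
$\overline\Omega$. Then the coupling is connected.
\end{proposition}

The simulations in \cite{AB} use the covariance
$\exp[-(|\bx-\bx'|^2+z^2)/(2\ell^2)]$. It satisfies \eqref{eq:spd},
because its three dimensional Fourier transform is strictly positive.

\begin{proof}
Fix an adapted basis. To each of its vectors $e_a\in\CC^{\mM_j}$, with
components $e_a^s$, associate the field
\[
F_a=\sum_{s=1}^{\mM_j}e_a^s
\Big(w_{(j,s)}\bphi_{(j,s)},\,\frac{\nabla\cdot\bphi_{(j,s)}}{k\,w_{(j,s)}}\Big)
:\ \overline\Omega\to\CC^3 .
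\]
By \eqref{eq:H}, we have
$e_a^\star H_{jl}e_b=\frac k2\int_\Omega d\bx\,\nu\,\overline{F_a}\cdot F_b$.
Hence, for $a\ne b$, equations \eqref{eq:recip}, \eqref{eq:fejer} and
\eqref{eq:rates} show that $\Gamma_{ab}$ is the integral \eqref{eq:spd}
with $f=\frac k2\overline{F_a}\cdot F_b$. So $a$ and $b$ are joined
unless $\overline{F_a}\cdot F_b\equiv0$. From \eqref{eq:modes},
\[
F_a=\big(\pi_{a,1}\cos\kappa_1x_1\sin\kappa_2x_2,\
\pi_{a,2}\sin\kappa_1x_1\cos\kappa_2x_2,\
\pi_{a,3}\sin\kappa_1x_1\sin\kappa_2x_2\big)
\]
for a polarization vector $\pi_a\in\CC^3$. If $\mM_j=2$, then
\[
\pi_a=\alpha_j\big[e_a^1w_{(j,1)}(\kappa_2,-\kappa_1,0)
+e_a^2w_{(j,2)}(\kappa_1,\kappa_2,-\lambda_j/\beta_j)\big],
\]
so the two vectors $\pi_a$ of the block form a basis of the plane
orthogonal to $(\kappa_1,\kappa_2,\beta_j)$. This normal has no zero
entry, and therefore each $\pi_a$ has at least two nonzero entries. If
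$\mM_j=1$, only one component of $F_a$ is nonzero, the first or the
second, and we set the other entries of $\pi_a$ to zero.

If $\overline{F_a}\cdot F_b\equiv0$, restriction to $x_1=0$ and to
$x_2=0$ gives $\pi_{a,1}\pi_{b,1}=\pi_{a,2}\pi_{b,2}=0$, and then also
$\pi_{a,3}\pi_{b,3}=0$. Thus $a$ and $b$ are joined whenever $\pi_a$ and
$\pi_b$ have a nonzero entry in the same position. This holds for any
two vertices in blocks of multiplicity two. A vertex in a block of
multiplicity one is joined to at least one of the two vertices with
$j=(1,1)$, because their polarization vectors span a plane on which no
coordinate vanishes identically.
\end{proof}

\end{document}
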